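\documentclass[12pt,a4paper]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Defn}[Thm]{Definition}
\newtheorem{Ex}[Thm]{Example}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\dm}{\,\d\m}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{\mathsf{M}}
\newcommand{\RCD}{\mathsf{RCD}}
\newcommand{\Test}{\mathrm{Test}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\Dl}{\mathcal{D}_{\mathrm{loc}}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Ent}{Ent}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
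\DeclareMathOperator{\Cov}{Cov}

\title{\sf Mass and asymptotic rigidity of the $\W$-entropy\\ on $\RCD(0,N)$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
On an $\RCD(0,N)$ space with Euclidean volume growth, the $\W$-entropy of a heat flow decreases to the logarithm of the asymptotic volume ratio. We determine the optimal next term, among all measures which spread no faster than a heat flow. Its order is $t^{-N/2}$, and its coefficient is an intrinsic mass, defined by minimizing a defect in the Bochner inequality. We prove a positive mass theorem: the mass vanishes if and only if the space is a cone. Nothing is assumed about the structure at infinity, and the results appear to be new for Riemannian manifolds as well. As a consequence, the sharp logarithmic Sobolev inequality has a remainder term on every such space other than a cone.
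\end{abstract}

\section{Introduction}

Perelman \cite{Pe} introduced the $\W$-entropy as a monotone quantity for the Ricci flow which is stationary on shrinking solitons. Ni \cite{Ni} found its counterpart for the heat equation on a fixed manifold with non-negative Ricci curvature, and X.-D.~Li \cite{Li} extended it to weighted manifolds. Kuwada and Li \cite{KL} then proved monotonicity on $\RCD(0,N)$ spaces. They also proved that the entropy can be stationary at a finite time only if the space is a cone. Brena \cite{Br} has since established the formula for its time derivative in the same setting; see also \cite{LZ}.

In this article we study rigidity at infinite time. Suppose that the asymptotic volume ratio $\theta$ of the space is positive. Then the entropy of the heat kernel converges to $\log\theta$ \cite{Ni,Li2}, and the bound $\W\ge\log\theta$ is the sharp logarithmic Sobolev inequality of Balogh, Krist\'aly and Tripaldi \cite{BKT}. The limit reflects only the volume of the asymptotic cones, so it cannot tell a space from those cones. We ask how fast the limit can be approached, and what the remainder measures.

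To describe the answer, consider first a complete $N$-dimensional Riemannian manifold $(X,g)$ with $\Ric\ge0$. For $u=(4\pi t)^{-N/2}\e^{-f}$ solving the heat equation, Ni's formula reads
\[
\frac{\d}{\d t}\W=-\frac1{2t}\int_X\Big(|\Hess h-g|^2+\Ric(\nabla h,\nabla h)\Big)u\,\d\mathrm{vol},\qquad h=2tf .
\]
We remove the weight $u$, let $h$ be arbitrary, and define the \emph{mass}
\begin{equation}\label{eq:intro-M}
\M(X):=\inf_h\int_X\Big(|\Hess h-g|^2+\Ric(\nabla h,\nabla h)\Big)\d\mathrm{vol}\in[0,\infty].
\end{equation}
No condition at infinity is imposed on $h$. The integrand equals $\Gamma_2(h)-2\Delta h+N$, and in this form the definition makes sense on every $\RCD(0,N)$ space.

Our main theorems are the following. Call a family of probability measures $(\mu_t)$ \emph{centered} if its second moment is at most $(2N+o(1))t$ as $t\to\infty$. Every heat flow with finite second moment is centered, after any shift of time. Theorem~\ref{thm:main} states that every centered family satisfies
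\begin{equation}\label{eq:intro-main}
\varliminf_{t\to\infty}\ \theta(4\pi t)^{N/2}\big(\W(\mu_t,t)-\log\theta\big)\ge\frac{\M(X)}N ,
\end{equation}
and that on \emph{every} space some centered family attains equality. Theorem~\ref{thm:pmt} states that $\M(X)=0$ if and only if $X$ is a cone. Thus convergence at the rate $o(t^{-N/2})$ already forces the geometric conclusion of the rigidity theorem in \cite{KL}. For a Riemannian manifold it forces $X=\R^N$.

The closest earlier result is due to Biquard and Hein \cite{BH}. They defined a renormalized volume of four-dimensional Ricci-flat ALE spaces and proved that it is negative unless the space is a flat cone. Wang and Yin \cite{WY} treated ALE spaces of higher dimension. These works start from an expansion of the metric at infinity. Our results differ from them in three respects. First, no such expansion is assumed: the asymptotic cone may be singular and need not be unique. Second, the space may be singular or weighted, and $N$ need not be an integer. Third, the mass is identified with the second term of a sharp functional inequality. In another direction, the equality cases of the sharp logarithmic Sobolev and hypercontractivity inequalities on $\RCD(0,N)$ spaces are studied in \cite{HKP,LZ}, and Colding \cite{Co} relates the decay of monotone quantities to the uniqueness of tangent cones. We know of no earlier determination of the optimal rate in \eqref{eq:intro-main}.

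The use of a solution of $\Delta h=N$ in the Bochner formula goes back to Cheeger and Colding \cite{CC}, and it is the key step in \cite{BH}. Cheeger, Jiang and Naber \cite{CJN} obtain almost conical functions from the heat kernel by a localized entropy formula. We use both ideas. The new ingredients are a minimax theorem and an exact computation. The minimax theorem shows that \eqref{eq:intro-M} can be computed on bounded sets, and it produces a global solution of $\Delta h=N$ without any asymptotic model. The exact computation shows that the measures proportional to $\e^{-h/2t}$ lose entropy no faster than the minimax theorem forces a heat flow to lose it.

The results have limits. They concern static spaces with $\theta>0$. When $\M(X)=\infty$, they show that the convergence is slower than $t^{-N/2}$ but do not give its rate. The optimal family is explicit, but we do not show that it can be replaced by a single heat flow.

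Section~\ref{sec:frame} collects the known facts we use. Section~\ref{sec:mass} defines the mass and constructs its minimizer. The main theorems are proved in Section~\ref{sec:asym}. Section~\ref{sec:related} contains the improved logarithmic Sobolev inequality, two relations between mass and volume, and examples.

\section{Framework}\label{sec:frame}

Throughout, $(X,d,\m)$ is an $\RCD(0,N)$ space with $N\in(1,\infty)$ and $\supp\m=X$. We refer to \cite[Section 2]{KL} and \cite{Gi} for the definitions and the calculus. Fix $x_0\in X$, and write $d_0=d(x_0,\cdot)$ and $B_R=B_R(x_0)$. We always assume
\[
\theta:=\lim_{R\to\infty}\frac{\m(B_R)}{\omega_NR^N}>0,\qquad\text{where }\omega_N=\frac{\pi^{N/2}}{\Gamma(N/2+1)},
\]
and we put
\[
\lambda(t):=\theta(4\pi t)^{N/2}.
\]
By the Bishop--Gromov inequality, $\m$ is doubling and $\m(B_r(x))\ge\theta\omega_Nr^N$ for all $x$ and $r$. We call $X$ a \emph{cone with vertex $o$} if $\m(B_r(o))=\theta\omega_Nr^N$ for all $r>0$. By De~Philippis and Gigli \cite{DG}, such a space is a metric measure cone over an $\RCD(N-2,N-1)$ space when $N\ge2$, and a one-dimensional cone when $N<2$.

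Let $v_R$ denote the mean of $v$ on $B_R$. We have the Poincar\'e inequality
\begin{equation}\label{eq:PI}
\int_{B_R}|v-v_R|^2\dm\le CR^2\int_{B_R}|\nabla v|^2\dm ,
\end{equation}
and bounded sets of $W^{1,2}_\loc$ are relatively compact in $L^2_\loc$ \cite{Ra,HK}. A locally Lipschitz function with $|\nabla v|\le1$ a.e.\ on an open set is $1$-Lipschitz along geodesics in that set.

The heat semigroup $P_t$ maps $L^\infty$ into Lipschitz functions. Its kernel is continuous and satisfies \cite{JLZ}
\begin{equation}\label{eq:HK}
\frac{\e^{-d(x,y)^2/3t}}{C\m(B_{\sqrt t}(x))}\le p_t(x,y)\le\frac{C\e^{-d(x,y)^2/5t}}{\m(B_{\sqrt t}(x))} .
\end{equation}
In particular $p_t\le Ct^{-N/2}$, and $P_t$ maps $L^2$ into $L^\infty$.

Let $\Test$ be the algebra of bounded Lipschitz $f\in\mathcal D(\Delta)$ with $\Delta f\in W^{1,2}\cap L^\infty$ \cite{Sa}. Let $\Test_c^+$ be the set of its non-negative elements with compact support. The construction in \cite[Lemma 3.1]{MN} gives cut-off functions $\chi_R\in\Test_c^+$ with
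\[
1_{B_R}\le\chi_R\le1_{B_{2R}},\qquad R|\nabla\chi_R|+R^2|\Delta\chi_R|\le C .
\]
We write $h\in\Test_\loc$ if $\chi_Rh\in\Test$ for all $R$, and $h\in\Dl$ if $\chi_Rh\in\mathcal D(\Delta)$ for all $R$. The class $\Test_\loc$ is closed under products and under composition with functions that are smooth on the range. For $h\in\Dl$, the functions $P_s(\chi_Rh)\in\Test$ converge to $\chi_Rh$ in the graph norm of $\Delta$ as $s\downarrow0$.

For $h\in\Dl$ and $\varphi\in\Test_c^+$, the weak form of $\int\varphi\,\Gamma_2(h)$ is
\[
Q_\varphi(h):=\int_X\Big(\frac12|\nabla h|^2\Delta\varphi+\varphi(\Delta h)^2+\Delta h\,\langle\nabla\varphi,\nabla h\rangle\Big)\dm .
\]
If $h\in\Test_\loc$, then $|\nabla h|^2\in W^{1,2}_\loc$ and $\nabla|\nabla h|^2=2\Hess h(\nabla h)$ \cite{Sa,Gi}. Moreover, Han's Bochner inequality \cite[Theorem 3.3]{Han} gives
\begin{equation}\label{eq:Han}
Q_\varphi(h)\ge\int_X\varphi\Big(|\Hess h|^2+\frac{(\Delta h-\tr\Hess h)^2}{N-n}\Big)\dm .
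\end{equation}
Here $n\le N$ is the dimension of the tangent module. Where $n=N$, one has $\Delta h=\tr\Hess h$ and the last term is omitted. We denote the metric tensor by $g$.

We need two elliptic estimates. If $h\in\Dl$ and $\Delta h$ is constant, then $h$ is locally Lipschitz \cite{Ji,Ke}. If $v\in W^{1,2}_\loc$ is subharmonic, that is, $\int v\Delta\varphi\dm\ge0$ for all $\varphi\in\Test_c^+$, then \cite[Chapter 8]{BB}
\begin{equation}\label{eq:mv}
\operatorname*{ess\,sup}_{B_R}v\le\frac C{\m(B_{2R})}\int_{B_{2R}}|v|\dm .
\end{equation}

Let $\mathcal P_2(X)$ be the set of probability measures with finite second moment. For $\mu=\rho\m\in\mathcal P_2(X)$, let $\Ent(\mu)=\int\rho\log\rho\dm$ and $I(\mu)=4\int|\nabla\sqrt\rho|^2\dm$. We put $I(\mu)=\infty$ when the latter is not defined. For $\mu\in\mathcal P_2(X)$, $y\in X$ and $0<s<t$, we have
\begin{gather}
I(P_t\mu)\le\frac N{2t},\qquad\int_Xd(y,\cdot)^2\,\d P_t\delta_y\le2Nt,\label{eq:IM}\\
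\Ent(P_s\mu)-\Ent(P_t\mu)=\int_s^tI(P_r\mu)\,\d r .\label{eq:EDI}
\end{gather}
See \cite[Section 2 and Lemma 4.2]{KL}. The moment bound is a special case of the space-time Wasserstein control of \cite{EKS}.

\begin{Defn}
For $\mu\in\mathcal P_2(X)$ and $\tau>0$, the $\W$-entropy is
\[
\W(\mu,\tau):=\tau I(\mu)-\Ent(\mu)-\frac N2\log(4\pi\tau)-N ,
\]
with $\W(\mu,\tau)=\infty$ if $I(\mu)=\infty$.
\end{Defn}

This differs from the functional in \cite{KL} by an additive constant. By \cite[Theorem 3.3]{KL} and \cite[Theorem 1.1]{BKT} respectively,
\begin{equation}\label{eq:known}
\W(\mu,\tau)\ge\W(P_s\mu,\tau+s)\quad(s>0),\qquad\qquad\W(\mu,\tau)\ge\log\theta .
\end{equation}
When $I(\mu)<\infty$, the minimum of $\W(\mu,\cdot)$ is attained at $\tau=N/(2I(\mu))$, and
\begin{equation}\label{eq:opt}
\W(\mu,\tau)=\frac N2\log\frac{I(\mu)}{2\pi\e N}-\Ent(\mu)+\frac N2(\xi-1-\log\xi),\qquad\xi=\frac{2\tau I(\mu)}N .
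\end{equation}

\section{Mass of $\RCD(0,N)$ spaces}\label{sec:mass}

In this section we define the mass and show that, when finite, it is attained by a function which behaves like $d_0^2/2$. For $h\in\Dl$ and $\varphi\in\Test_c^+$, put
\[
E_\varphi(h):=Q_\varphi(h)-2\int_X\varphi\Delta h\dm+N\int_X\varphi\dm .
\]

\begin{Lem}\label{lem:basic}
Let $h\in\Dl$ and $\varphi\in\Test_c^+$. Then $|\nabla h|\in W^{1,2}_\loc$, and
\begin{gather}
Q_\varphi(h)\ge\frac1N\int_X\varphi(\Delta h)^2\dm,\qquad Q_\varphi(h)\ge\int_X\varphi\,\big|\nabla|\nabla h|\big|^2\dm,\label{eq:Q}\\
E_\varphi(h)\ge\frac1N\int_X\varphi(\Delta h-N)^2\dm,\qquad Q_\varphi(h)\le2E_\varphi(h)+2N\int_X\varphi\dm .\label{eq:E}
\end{gather}
If $h\in\Test_\loc$, then also
\begin{equation}\label{eq:EH}
E_\varphi(h)\ge\int_X\varphi\,|\Hess h-g|^2\dm .
\end{equation}
\end{Lem}

\begin{proof}
For test functions, \eqref{eq:Q} follows from \eqref{eq:Han}, the Cauchy--Schwarz inequality and $|\nabla|\nabla h||\le|\Hess h|$. The form $Q_\varphi$ is continuous in the graph norm of $\Delta$, and the weighted Dirichlet integral is lower semi-continuous. Hence \eqref{eq:Q} extends to $\Dl$.

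The first inequality in \eqref{eq:Q} gives the first in \eqref{eq:E}. It also gives $2\int\varphi\Delta h\dm\le\frac12Q_\varphi(h)+2N\int\varphi\dm$, which proves the second. Finally, with $H=\Hess h$,
\[
|H|^2+\frac{(\Delta h-\tr H)^2}{N-n}-2\Delta h+N=|H-g|^2+\frac{(\Delta h-\tr H-(N-n))^2}{N-n},
\]
where both fractions are omitted if $n=N$. This and \eqref{eq:Han} give \eqref{eq:EH}.
\end{proof}

Since $E_\varphi(h)$ is non-negative and linear in $\varphi$, it is monotone in $\varphi$. So is $Q_\varphi(h)$.

\begin{Defn}
With $\varphi$ ranging over the elements of $\Test_c^+$ with $\varphi\le1$, put
\[
E(h):=\sup_\varphi E_\varphi(h)=\lim_{R\to\infty}E_{\chi_R}(h),\qquad
\M_\varphi:=\inf_{h\in\Dl}E_\varphi(h).
\]
The \emph{mass} of $X$ is $\M(X):=\inf_{h\in\Dl}E(h)\in[0,\infty]$.
\end{Defn}

On an $N$-dimensional Riemannian manifold this is \eqref{eq:intro-M}, by the Bochner formula. The goal of this section is the following theorem.

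\begin{Thm}\label{thm:min}
\begin{enumerate}
\item[\rm(i)] $\M(X)=\sup_\varphi\M_\varphi$.
\item[\rm(ii)] If $\M(X)<\infty$, then $E$ has a minimizer. Every minimizer $h$ belongs to $\Test_\loc$ and satisfies
\[
\Delta h=N,\qquad|\nabla h|\le C(1+d_0),\qquad h=\tfrac12d_0^2+o(d_0^2)\quad\text{as }d_0\to\infty .
\]
\end{enumerate}
\end{Thm}

We begin with a compactness lemma. Write $\|v\|_*^2=\int_{B_1}(v^2+|\nabla v|^2)\dm$.

\begin{Lem}\label{lem:cpt}
Let $v_j\in\Dl$. Suppose that $\|v_j\|_*$ is bounded and that $Q_{\chi_R}(v_j)$ is bounded for each $R$. Then a subsequence converges in $W^{1,2}_\loc$ to some $v\in\Dl$. Along it, $Q_\varphi(v)\le\varliminf Q_\varphi(v_j)$ and $E_\varphi(v)\le\varliminf E_\varphi(v_j)$ for all $\varphi\in\Test_c^+$.
\end{Lem}

\begin{proof}
For $R\ge1$, \eqref{eq:PI} gives
\[
\|w\|_{L^2(B_R)}\le C_R\big(\|w\|_{L^2(B_1)}+\|\nabla w\|_{L^2(B_R)}\big).
\]
Apply this first to $w=|\nabla v_j|$, using \eqref{eq:Q}, and then to $w=v_j$. It follows that $v_j$ is bounded in $W^{1,2}_\loc$. By \eqref{eq:Q}, $\Delta v_j$ is bounded in $L^2_\loc$. Hence, along a subsequence, $v_j\to v$ strongly and $\Delta v_j\to\Delta v$ weakly in $L^2_\loc$. The identity
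\[
\int_X\chi_R|\nabla w|^2\dm=\int_X\Big(\frac12w^2\Delta\chi_R-\chi_Rw\Delta w\Big)\dm
\]
with $w=v_j-v$ shows that the gradients converge strongly. Therefore all terms in $Q_\varphi$ and $E_\varphi$ converge, except $\int\varphi(\Delta v_j)^2\dm$, which is lower semi-continuous.
\end{proof}

\begin{Lem}\label{lem:exist}
If $M:=\sup_\varphi\M_\varphi$ is finite, then there is $h\in\Dl$ with $E(h)\le M$.
\end{Lem}

\begin{proof}
Choose $h_j$ with $E_{\chi_j}(h_j)\le M+1/j$. For a fixed $\varphi\le1$ we have $\varphi\le\chi_j$ when $j$ is large. Thus $\varlimsup E_\varphi(h_j)\le M$, and $Q_\varphi(h_j)$ is bounded by \eqref{eq:E}. It remains to control $\|h_j\|_*$, which we can do only modulo the null space
\[
\mathcal L:=\{\ell\in\Dl\mid Q_\varphi(\ell)=0\text{ for all }\varphi\in\Test_c^+\}.
\]
Each $Q_\varphi$ is a non-negative quadratic form. Hence $\mathcal L$ is a linear space and $Q_\varphi(h+\ell)=Q_\varphi(h)$ for $\ell\in\mathcal L$. Since $\Delta\ell=0$ by \eqref{eq:Q}, we also have $E_\varphi(h+\ell)=E_\varphi(h)$.

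Let $a_j=\inf_{\ell\in\mathcal L}\|h_j-\ell\|_*$. After subtracting an element of $\mathcal L$ from $h_j$, we may assume $\|h_j\|_*\le a_j+1$. Suppose that $a_j\to\infty$ along a subsequence. Then $Q_\varphi(h_j/a_j)\to0$ for every $\varphi$. By Lemma~\ref{lem:cpt}, a further subsequence of $h_j/a_j$ converges to some $\ell\in\mathcal L$. This gives $\|h_j-a_j\ell\|_*=o(a_j)$, contrary to the definition of $a_j$. Hence $a_j$ is bounded, and Lemma~\ref{lem:cpt} applied to $h_j$ gives the assertion.
\end{proof}

\begin{Lem}\label{lem:EL}
If $E(h)=\M(X)<\infty$, then $\Delta h=N$ and $h\in\Test_\loc$. Moreover, the function $F:=\frac12|\nabla h|^2-h$ satisfies
\begin{equation}\label{eq:F}
E_\varphi(h)=\int_XF\Delta\varphi\dm\quad(\varphi\in\Test_c^+),\qquad\nabla F=(\Hess h-g)(\nabla h).
\end{equation}
\end{Lem}

\begin{proof}
Let $\psi\in\mathcal D(\Delta)$ have compact support. For large $R$, both $\nabla\chi_R$ and $\Delta\chi_R$ vanish near $\supp\psi$. Since $\int\Delta\psi\dm=0$, we obtain
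\[
E(h+s\psi)=E(h)+2s\int_X(\Delta h-N)\Delta\psi\dm+s^2\int_X(\Delta\psi)^2\dm .
\]
Thus $v=\Delta h-N$ is orthogonal to $\Delta\psi$. By \eqref{eq:E}, $v\in L^2(\m)$. For any $\psi\in\mathcal D(\Delta)$ we have $\chi_R\psi\to\psi$ in the graph norm, so $v$ is orthogonal to the whole range of $\Delta$. By self-adjointness, $v\in\mathcal D(\Delta)$ and $\Delta v=0$. Hence $v$ is constant, and $v=0$ because $\m(X)=\infty$.

It follows that $h$ is locally Lipschitz. Lemma~\ref{lem:basic}, applied to $h\pm\chi_R$, gives $\langle\nabla h,\nabla\chi_R\rangle\in W^{1,2}$. Hence $h\in\Test_\loc$. Since $\Delta h=N$, an integration by parts gives
\begin{equation}\label{eq:QN}
Q_\varphi(h)=\frac12\int_X|\nabla h|^2\Delta\varphi\dm,\qquad E_\varphi(h)=Q_\varphi(h)-N\int_X\varphi\dm .
\end{equation}
Together with $\int h\Delta\varphi\dm=N\int\varphi\dm$, this proves the first identity in \eqref{eq:F}. The second follows from the formula for $\nabla|\nabla h|^2$.
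\end{proof}

\begin{Lem}\label{lem:growth}
For $h$ as in Lemma~\ref{lem:EL}, we have $|\nabla h|\le C(1+d_0)$ and $h=\frac12d_0^2+o(d_0^2)$. Moreover,
\begin{equation}\label{eq:Pth}
P_th(x)=h(x)+Nt\qquad(x\in X,\ t>0).
\end{equation}
\end{Lem}

\begin{proof}
Let $R\ge1$. By \eqref{eq:Q} and \eqref{eq:QN},
\[
\int_{B_R}\big|\nabla|\nabla h|\big|^2\dm\le\M(X)+N\m(B_{2R})\le C\m(B_R).
\]
By \eqref{eq:PI}, the means of $|\nabla h|$ on $B_R$ and $B_{2R}$ differ by at most $CR$. Summing over dyadic radii and using \eqref{eq:PI} again, we see that the mean of $|\nabla h|^2$ on $B_R$ is at most $CR^2$. This function is subharmonic by \eqref{eq:QN}. Hence \eqref{eq:mv} gives $|\nabla h|\le C(1+d_0)$.

Consequently $|h|\le C(1+d_0^2)$. The functions $\Delta(\chi_Rh)$ are therefore bounded uniformly in $R\ge1$, and they equal $N$ on $B_R$. Letting $R\to\infty$ in
\[
P_t(\chi_Rh)-\chi_Rh=\int_0^tP_s\Delta(\chi_Rh)\,\d s
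\]
proves \eqref{eq:Pth}.

Next, \eqref{eq:EH} and \eqref{eq:F} yield
\[
\int_{B_R}|\nabla F|^2\dm\le CR^2\,\M(X)=o(R^2)\,\m(B_R).
\]
The same dyadic summation shows that the mean of $|F|$ on $B_R$ is $o(R^2)$. Since $F$ is subharmonic by \eqref{eq:F}, there are $\varepsilon_R>0$ tending to $0$ with $F\le\varepsilon_RR^2/2$ a.e.\ on $B_R$. On $B_R$, the function $\sqrt{2h+2\varepsilon_RR^2}$ is then positive and has gradient at most $1$. Following geodesics from $x_0$, we obtain
\[
h\le\tfrac12d_0^2+o(R^2)\qquad\text{on }B_R .
\]

For the opposite bound, put $k=\frac12d_0^2-h$. We have just shown that $k_-=o(d_0^2)$, so $P_tk_-(x_0)=o(t)$ by \eqref{eq:IM}. By \eqref{eq:IM} and \eqref{eq:Pth}, $P_tk(x_0)\le-h(x_0)$. Hence $P_tk_+(x_0)=o(t)$. Take $t=R^2$. The lower bound in \eqref{eq:HK} shows that the mean of $k_+$ on $B_{2R}$ is $o(R^2)$. Since $k$ is $CR$-Lipschitz on $B_{2R}$ and $\m$ is doubling, $\sup_{B_R}k_+=o(R^2)$.
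\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:min}]
Clearly $\sup_\varphi\M_\varphi\le\M(X)$. Lemma~\ref{lem:exist} gives the reverse inequality and the existence of a minimizer. Lemmas~\ref{lem:EL} and~\ref{lem:growth} give its properties.
\end{proof}

\section{Asymptotics and rigidity of $\W$-entropy}\label{sec:asym}

We call a family $(\mu_t)_{t\ge t_0}\subset\mathcal P_2(X)$ \emph{centered} if
\[
\varlimsup_{t\to\infty}\frac1{2Nt}\int_Xd_0^2\,\d\mu_t\le1 .
\]
The condition does not depend on $x_0$. By \eqref{eq:IM}, $\mu_t=P_{t-\sigma}\mu$ is centered for every $\mu\in\mathcal P_2(X)$ and $\sigma\in\R$. This section proves the following two theorems.

\begin{Thm}\label{thm:main}
\begin{enumerate}
\item[\rm(i)] Every centered family satisfies
\[
\varliminf_{t\to\infty}\lambda(t)\big(\W(\mu_t,t)-\log\theta\big)\ge\frac{\M(X)}N .
\]
\item[\rm(ii)] Suppose $\M(X)<\infty$, and let $h$ be a minimizer of $E$. Put $Y_t=\int_X\e^{-h/2t}\dm$ and $\nu_t=Y_t^{-1}\e^{-h/2t}\m$. Then $(\nu_t)$ is centered, and
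\[
\lim_{t\to\infty}\lambda(t)\big(\W(\nu_t,t)-\log\theta\big)=\frac{\M(X)}N .
\]
\end{enumerate}
\end{Thm}

\begin{Thm}[Positive mass]\label{thm:pmt}
$\M(X)=0$ if and only if $X$ is a cone.
\end{Thm}

The first step is a lower bound valid for every measure at every scale. It rests on a localized form of the entropy formula (compare \cite{Br,CJN}), which we derive in the form we need.

\begin{Prop}\label{prop:diss}
Let $\mu\in\mathcal P_2(X)$, $\tau>0$ and $\varphi\in\Test_c^+$ with $0\not\equiv\varphi\le1$. Let $u_s$ be the continuous density of $P_s\mu$. Then
\[
\W(\mu,\tau)\ge\log\theta+\M_\varphi\int_0^\infty\frac{\min_{\supp\varphi}u_s}{2(\tau+s)}\,\d s .
\]
\end{Prop}

\begin{proof}
For $s>0$ we have $u_s\in L^1\cap L^\infty$. The smoothing properties of $P_t$ show that $u_s\in\Test$ and that $s\mapsto u_s$ is $C^1$ with values in $W^{1,2}\cap L^\infty$. By \eqref{eq:HK}, $u$ is locally bounded away from $0$. Hence $f=-\log u_s$ belongs to $\Test_\loc$. With $G=|\nabla f|^2$, we have $\partial_sf=\Delta f-G$ and $\nabla u=-u\nabla f$.

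Fix $\chi=\chi_R$. Differentiation gives
\[
\frac{\d}{\d s}\int_X\chi uG\dm=\int_X\Big(\chi G\Delta u+2\chi u\langle\nabla f,\nabla\Delta f\rangle+2\chi\langle\nabla u,\nabla G\rangle\Big)\dm .
\]
On the other hand, an integration by parts in the definition of $Q$ gives
\[
2Q_{\chi u}(f)=\int_X\Big(G\Delta(\chi u)-2\chi u\langle\nabla f,\nabla\Delta f\rangle\Big)\dm .
\]
We add these identities and use $\int\chi\langle\nabla u,\nabla G\rangle\dm=-\int G\,(\chi\Delta u+\langle\nabla\chi,\nabla u\rangle)\dm$. The result is
\begin{equation}\label{eq:locI}
\frac{\d}{\d s}\int_X\chi uG\dm=-2Q_{\chi u}(f)+\int_XuG\Delta\chi\dm .
\end{equation}
Let $\sigma=\tau+s$. Since $u\Delta f=uG-\Delta u$,
\[
E_{\chi u}(2\sigma f)=4\sigma^2Q_{\chi u}(f)-4\sigma\int_X(\chi uG-u\Delta\chi)\dm+N\int_X\chi u\dm .
\]
Substituting this into \eqref{eq:locI}, we obtain
\begin{multline}\label{eq:locW}
\frac{\d}{\d s}\Big(\sigma\int_X\chi uG\dm\Big)+\int_X\chi uG\dm-\frac N{2\sigma}\int_X\chi u\dm\\
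=-\frac{E_{\chi u}(2\sigma f)}{2\sigma}+\int_X(\sigma G+2)u\Delta\chi\dm .
\end{multline}

Put $\kappa_s=\min_{\supp\varphi}u_s$. For large $R$ we have $\chi u\ge\kappa_s\varphi$, and therefore
\[
E_{\chi u}(2\sigma f)\ge\kappa_sE_\varphi(2\sigma f)\ge\kappa_s\M_\varphi .
\]
The last term of \eqref{eq:locW} is bounded by $CR^{-2}(\sigma I(P_s\mu)+2)$. Integrate \eqref{eq:locW} over $[s_1,s_2]\subset(0,\infty)$ and let $R\to\infty$. By \eqref{eq:IM} and \eqref{eq:EDI}, we get
\[
\W(P_{s_2}\mu,\tau+s_2)-\W(P_{s_1}\mu,\tau+s_1)\le-\M_\varphi\int_{s_1}^{s_2}\frac{\kappa_s}{2(\tau+s)}\,\d s .
\]
Now apply \eqref{eq:known}, and let $s_1\downarrow0$ and $s_2\uparrow\infty$.
\end{proof}

To obtain the exact constant, we need the size of $u_s$ on bounded sets. Let $k$ be a continuous function with $k=\frac12d_0^2+o(d_0^2)$. Then, as $t\to\infty$,
\begin{equation}\label{eq:gauss}
\int_X\e^{-k/2t}\dm=(1+o(1))\lambda(t),\qquad\int_Xd_0^2\,\e^{-k/2t}\dm=(2N+o(1))\,t\lambda(t).
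\end{equation}
For $k=\frac12d_0^2$, this follows from Fubini's theorem and $\m(B_R)\sim\theta\omega_NR^N$. The general case follows from the bounds $|2k-d_0^2|\le\delta d_0^2+C_\delta$, valid for every $\delta>0$. We write $Z_t=\int\e^{-d_0^2/4t}\dm$ and $\gamma_t=Z_t^{-1}\e^{-d_0^2/4t}$.

\begin{Lem}\label{lem:TV}
Let $t_j\to\infty$ and $\mu_j\in\mathcal P_2(X)$. Suppose that
\[
\int_Xd_0^2\,\d\mu_j\le(2N+o(1))t_j,\qquad t_jI(\mu_j)\le\frac N2+o(1).
\]
Then $\mu_j-\gamma_{t_j}\m\to0$ in total variation.
\end{Lem}

\begin{proof}
The inequality $\W(\mu_j,t_j)\ge\log\theta$ gives $\Ent(\mu_j)\le-\log\lambda(t_j)-N/2+o(1)$. The entropy of $\mu_j$ relative to $\gamma_{t_j}\m$ equals
\[
\Ent(\mu_j)+\frac1{4t_j}\int_Xd_0^2\,\d\mu_j+\log Z_{t_j},
\]
which is thus at most $o(1)$ by \eqref{eq:gauss}. Pinsker's inequality completes the proof.
\end{proof}

\begin{Lem}\label{lem:density}
Under the assumptions of Lemma~\ref{lem:TV}, let $a>0$ and let $(y_j)$ be a bounded sequence in $X$. Then
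\[
\lim_{j\to\infty}\lambda(t_j)\int_Xp_{at_j}(y_j,z)\,\mu_j(\d z)=(1+a)^{-N/2}.
\]
\end{Lem}

\begin{proof}
Write $t=t_j$. By \eqref{eq:IM}, Lemma~\ref{lem:TV} also applies to the measures $P_{at}\delta_{y_j}$ and the times $at$. Both $p_{at}$ and $\gamma_t$ are bounded by $Ct^{-N/2}$. We may therefore replace first $\mu_j$ by $\gamma_t\m$, and then $p_{at}(y_j,\cdot)$ by $\gamma_{at}$, with a total error $o(t^{-N/2})$. Finally, by \eqref{eq:gauss},
\[
\int_X\gamma_{at}\gamma_t\dm=\frac{Z_{at/(1+a)}}{Z_{at}Z_t}=\frac{(1+a)^{-N/2}+o(1)}{\lambda(t)} .\qedhere
\]
\end{proof}

We turn to the upper bound. The measures $\nu_t$ do not solve the heat equation in general, but their entropy can be differentiated exactly.

\begin{Prop}\label{prop:gibbs}
Let $h$, $Y_t$ and $\nu_t$ be as in Theorem~\ref{thm:main}\,{\rm(ii)}, and let $\rho_t$ be the density of $\nu_t$. For all $t>0$, we have $\int|\nabla h|^2\,\d\nu_t=2Nt$ and
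\begin{gather}
\W(\nu_t,t)=\log\theta+\log\frac{Y_t}{\lambda(t)}+\frac1{2t}\int_Xh\,\d\nu_t-\frac N2,\label{eq:Wnu}\\
\frac{\d}{\d t}\W(\nu_t,t)\ge-\frac{\M(X)}{2t}\max_X\rho_t .\label{eq:dWnu}
\end{gather}
\end{Prop}

\begin{proof}
By Theorem~\ref{thm:min}, $\rho_t\in\Test_\loc$ has Gaussian decay, while $h$, $|\nabla h|$ and $F$ grow at most quadratically. This justifies the differentiations below, and the integrations by parts after inserting $\chi_R$. Variances and covariances refer to $\nu_t$.

Put $A=|\nabla h|^2=2h+2F$. Since $\Delta h=N$,
\[
\nabla\rho_t=-\frac{\rho_t}{2t}\nabla h,\qquad\Delta\rho_t=\frac{A-2Nt}{4t^2}\,\rho_t .
\]
Integrating the second identity gives $\int A\,\d\nu_t=2Nt$. Hence $I(\nu_t)=N/2t$, and \eqref{eq:Wnu} follows. Testing the same identity with $h$ and with $F$ gives
\[
\Cov(h,A)=4Nt^2,\qquad\Cov(F,A)=4t^2\int_XF\Delta\rho_t\dm .
\]
Using $h=A/2-F$ twice, we find
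\[
\Var(h)=2Nt^2-\Cov(h,F)=2Nt^2-2t^2\int_XF\Delta\rho_t\dm+\Var(F).
\]
Now $\frac{\d}{\d t}\log Y_t=\frac1{2t^2}\int h\,\d\nu_t$ and $\frac{\d}{\d t}\int h\,\d\nu_t=\frac1{2t^2}\Var(h)$. Differentiating \eqref{eq:Wnu} therefore yields
\[
\frac{\d}{\d t}\W(\nu_t,t)=\frac{\Var(h)-2Nt^2}{4t^3}=-\frac1{2t}\int_XF\Delta\rho_t\dm+\frac{\Var(F)}{4t^3}.
\]
By \eqref{eq:F}, $\int F\Delta(\chi_R\rho_t)\dm=E_{\chi_R\rho_t}(h)\le\M(X)\max\rho_t$. Letting $R\to\infty$ gives \eqref{eq:dWnu}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
(i) We may assume that the lower limit $L$ is finite. Choose $t_j\to\infty$ realizing it, and put $\mu_j=\mu_{t_j}$. Then $\W(\mu_j,t_j)\to\log\theta$. Since $\min_\tau\W(\mu_j,\tau)\ge\log\theta$, the last term of \eqref{eq:opt} tends to $0$. Hence $t_jI(\mu_j)\to N/2$, and Lemma~\ref{lem:density} applies.

Apply Proposition~\ref{prop:diss} to $(\mu_j,t_j)$ and substitute $s=at_j$. For each $a$, take for $y_j$ a minimum point of the density of $P_{at_j}\mu_j$ on $\supp\varphi$. Lemma~\ref{lem:density} and Fatou's lemma give
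\[
L\ge\frac{\M_\varphi}2\int_0^\infty(1+a)^{-N/2-1}\,\d a=\frac{\M_\varphi}N .
\]
Taking the supremum over $\varphi$, we conclude by Theorem~\ref{thm:min}\,(i).

(ii) By Theorem~\ref{thm:min}\,(ii), \eqref{eq:gauss} applies to $k=h$. Thus $(\nu_t)$ is centered, $Y_t\sim\lambda(t)$ and $\int h\,\d\nu_t\sim Nt$. By \eqref{eq:Wnu}, $\W(\nu_t,t)\to\log\theta$. Since $h$ has a finite minimum, $\max\rho_t\sim1/\lambda(t)$. Integrating \eqref{eq:dWnu} over $[t,\infty)$ gives
\[
\W(\nu_t,t)-\log\theta\le(1+o(1))\,\M(X)\int_t^\infty\frac{\d s}{2s\lambda(s)}=\frac{(1+o(1))\,\M(X)}{N\lambda(t)} .
\]
The opposite inequality is (i).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pmt}]
Suppose that $X$ is a cone, and take $x_0$ to be its vertex. Then $Z_t=\lambda(t)$ and $\int d_0^2\gamma_t\dm=2Nt$. Since $|\nabla d_0|\le1$, we have $tI(\gamma_t\m)\le N/2$, and hence $\W(\gamma_t\m,t)\le\log\theta$. Theorem~\ref{thm:main}\,(i) gives $\M(X)=0$.

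Conversely, suppose $\M(X)=0$, and let $h$ be a minimizer. By \eqref{eq:EH} and \eqref{eq:F}, $F$ is constant. After adding a constant to $h$, we have $|\nabla h|^2=2h$. In particular $h\ge0$, and Proposition~\ref{prop:gibbs} gives
\begin{equation}\label{eq:Eh}
\int_Xh\,\d\nu_t=Nt\qquad(t>0).
\end{equation}
Letting $t\downarrow0$ shows that $\inf h=0$. Since $h$ is proper, $h(o)=0$ for some $o\in X$.

For every $\delta>0$ the function $\sqrt{2h+\delta}$ is $1$-Lipschitz. Therefore $h\le\frac12d(o,\cdot)^2$. On the other hand, \eqref{eq:Pth} and \eqref{eq:IM} give
\[
P_th(o)=Nt\ge\frac12\int_Xd(o,\cdot)^2\,\d P_t\delta_o .
\]
The heat kernel is positive, so $h=\frac12d(o,\cdot)^2$.

Now \eqref{eq:Eh} reads $\frac{\d}{\d t}\log Y_t=N/2t$. Since $Y_t\sim\lambda(t)$, it follows that $Y_t=\lambda(t)$ for all $t$. By Fubini's theorem, this means
\[
\int_0^\infty\big(\m(B_r(o))-\theta\omega_Nr^N\big)\,r\,\e^{-r^2/4t}\,\d r=0 .
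\]
The integrand is non-negative by the Bishop--Gromov inequality. Hence $\m(B_r(o))=\theta\omega_Nr^N$ for almost every $r$, and then for every $r$ by monotonicity.
\end{proof}

\section{Related results}\label{sec:related}

We collect some consequences of the main theorems. The first is the rigidity at infinite time for heat flows.

\begin{Cor}
Suppose that, for some $\mu\in\mathcal P_2(X)$ and $\sigma\ge0$,
\[
\varliminf_{t\to\infty}t^{N/2}\big(\W(P_t\mu,t+\sigma)-\log\theta\big)=0 .
\]
Then $X$ is a cone. If $X$ is an $N$-dimensional Riemannian manifold, then $X$ is isometric to $\R^N$.
\end{Cor}

\begin{proof}
Apply Theorems~\ref{thm:main}\,(i) and~\ref{thm:pmt} to $\mu_t=P_{t-\sigma}\mu$. A metric cone is isometric to its tangent cone at the vertex, which in the smooth case is $\R^N$.
\end{proof}

The second is a remainder term in the sharp logarithmic Sobolev inequality of \cite{BKT}.

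\begin{Thm}\label{thm:LSI}
$X$ is not a cone if and only if there is $c>0$ such that
\[
\Ent(\mu)+c\Big(1+\int_Xd_0^2\,\d\mu\Big)^{-N/2}\le\frac N2\log\frac{I(\mu)}{2\pi\e N}-\log\theta
\]
for all $\mu\in\mathcal P_2(X)$. If $\M(X)<\infty$, then the exponent $N/2$ in the remainder cannot be decreased.
\end{Thm}

\begin{proof}
On a cone, the Gaussian measures at the vertex give equality with $c=0$, so no $c>0$ is possible.

Suppose that $X$ is not a cone. By Theorems~\ref{thm:pmt} and~\ref{thm:min}, there is $\varphi$ with $\M_\varphi>0$. Let $I(\mu)<\infty$, and put $T=1+\int d_0^2\,\d\mu$ and $\tau=N/(2I(\mu))$. The entropy of $\mu$ relative to $\gamma_T\m$ is non-negative, so $\Ent(\mu)\ge-C-\frac N2\log T$. With \eqref{eq:known} and \eqref{eq:opt}, this gives $\tau\le CT$.

We have $\mu(B_{2\sqrt T})\ge3/4$. By \eqref{eq:HK}, the density of $P_s\mu$ is therefore at least $C^{-1}T^{-N/2}$ on $\supp\varphi$ for $s\in[T,2T]$. Proposition~\ref{prop:diss} yields $\W(\mu,\tau)-\log\theta\ge cT^{-N/2}$, which is the assertion by \eqref{eq:opt}.

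For the last statement, take $\mu=\nu_t$, for which $2tI(\nu_t)=N$, and use Theorem~\ref{thm:main}\,(ii).
\end{proof}

Third, the mass is a renormalized volume, in the spirit of \cite{BH}.

\begin{Prop}\label{prop:vol}
\begin{enumerate}
\item[\rm(i)] Suppose $N>2$ and $\M(X)<\infty$. After adding a constant to a minimizer $h$, we have
\[
\int_X\e^{-h/2t}\dm=\theta(4\pi t)^{N/2}-\frac{2\M(X)}{N(N-2)}+o(1)\qquad(t\to\infty).
\]
\item[\rm(ii)] Let $r:X\to[0,\infty)$ be $1$-Lipschitz with $r/d_0\to1$ at infinity. Suppose that $\m(\{r<R\})=\theta\omega_NR^N-V+o(1)$ as $R\to\infty$, for some $V\in\R$. Then
\[
\M(X)\le N(N-1)V .
\]
\end{enumerate}
\end{Prop}

\begin{proof}
(i) Put $y(t)=\log(Y_t/\lambda(t))$. By \eqref{eq:Wnu}, $(ty)'=\W(\nu_t,t)-\log\theta$. Integrating the expansion in Theorem~\ref{thm:main}\,(ii), we find a constant $b$ with
\[
y(t)=\frac bt-\frac{2\M(X)+o(1)}{N(N-2)\lambda(t)} .
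\]
Replacing $h$ by $h+2b$ removes the first term.

(ii) Fubini's theorem gives
\[
\int_X\e^{-r^2/4t}\dm=\lambda(t)-V+o(1),\qquad\int_X\frac{r^2}{4t}\,\e^{-r^2/4t}\dm=\frac N2\lambda(t)+o(1).
\]
Let $\mu_t$ be the probability measure proportional to $\e^{-r^2/4t}\m$. This family is centered by \eqref{eq:gauss}, and $tI(\mu_t)\le\int r^2/4t\,\d\mu_t$. Hence
\[
\W(\mu_t,t)\le\log\theta+\frac{(N-1)V+o(1)}{\lambda(t)} ,
\]
and Theorem~\ref{thm:main}\,(i) applies.
\end{proof}

We finish with examples of finite positive mass. They show that the order $t^{-N/2}$ occurs for every $N>1$, and that it occurs on smooth Ricci-flat manifolds.

\begin{Ex}
Let $a>0$ and $X=[a,\infty)$, with the measure $r^{N-1}\d r$. This is an $\RCD(0,N)$ space, and Proposition~\ref{prop:vol}\,(ii) applies with $V=a^N/N$. Hence the mass is finite. The equation $\Delta h=N$, which includes the Neumann condition at $a$, forces $h'=r-a^Nr^{1-N}$. Then $F'=h'(h''-1)$, and \eqref{eq:F} gives
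\[
\M(X)=\lim_{r\to\infty}r^{N-1}F'(r)=(N-1)a^N .
\]
Thus equality holds in Proposition~\ref{prop:vol}\,(ii).
\end{Ex}

\begin{Ex}
Let $X$ be a Ricci-flat ALE manifold of order greater than $N/2$. A smooth function equal to $|x|^2/2$ in the coordinates at infinity has $\Hess h-g\in L^2$. Hence $\M(X)<\infty$, and $\M(X)>0$ unless $X=\R^N$.

For the Eguchi--Hanson metric
\[
\Big(1-\frac{a^4}{r^4}\Big)^{-1}\d r^2+r^2(\sigma_1^2+\sigma_2^2)+r^2\Big(1-\frac{a^4}{r^4}\Big)\sigma_3^2,\qquad r\ge a,
\]
with $\sigma_i$ an orthonormal coframe of the unit $\R\mathrm P^3$, the mass can be computed. Since $E$ is convex, we may average a minimizer over $U(2)$ and so assume that it is radial. Up to a constant, the only smooth radial solution of $\Delta h=4$ is $h=r^2/2$. For it $F=-a^4/2r^2$, whose flux at infinity is $\pi^2a^4$. Hence $\M(X)=\pi^2a^4$. The level sets of $r$ have constant mean curvature, and the renormalized volume of \cite{BH} computed from them is $-\pi^2a^4/12=-\M(X)/12$.
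\end{Ex}

\end{document}
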